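\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\title{Curtis's Theorem for Homomorphisms into Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group in characteristic $p$. We prove that every $G$-completely reducible homomorphism to $G$ from a Frobenius kernel of a simply connected semisimple group extends to the whole group, if and only if $p$ is not a torsion prime for $G$. At odd torsion primes we prove an extension theorem for Lie algebras of rank at least $5$ and simply connected $G$, which applies to maximal subalgebras in bad characteristic. We also show that Martin's finiteness theorem for completely reducible representations holds for all finite group schemes exactly when $p$ is not a torsion prime.
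\end{abstract}

\section{Introduction}

Let $X$ be a simply connected semisimple group over an algebraically closed field $k$ of characteristic $p>0$, with Frobenius kernels $X_r$. Every semisimple representation $X_r\to\GL(V)$ extends to $X$. This is due to Curtis \cite{curtis} for $r=1$; see \cite[II.3.15]{jantzen} in general. To compare the subalgebras of $\Lie(G)$ with the subgroups of a reductive group $G$, one needs to know whether the same is true with $G$ in place of $\GL(V)$. We determine exactly when it is.

\begin{thm}\label{t:main}
For a connected reductive group $G$ over $k$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The characteristic $p$ is not a torsion prime for $G$.
\item For every simply connected semisimple group $X$ and every $r\geq1$, each $G$-completely reducible homomorphism $X_r\to G$ extends to a homomorphism $X\to G$.
\item Statement (ii) holds for $X=\SL_2$ and $r=1$.
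\end{enumerate}
When these hold, the extension of a $G$-irreducible homomorphism is unique.
\end{thm}

(Following Serre \cite{serre}, a homomorphism to $G$ is \emph{$G$-completely reducible} if, whenever it factors through a parabolic subgroup $P$, it factors through a Levi subgroup of $P$. It is \emph{$G$-irreducible} if it factors through no proper parabolic subgroup. The terms are used for subalgebras in the same way. The \emph{torsion primes} for $G$ \cite{steinberg} are the primes dividing the order of the fundamental group $\pi_1(G')$ of the derived group, together with $2$ if $G$ has a factor $B_n$ with $n\geq3$, $D_n$ with $n\geq4$ or a factor of exceptional type, $3$ if it has a factor $F_4$, $E_6$, $E_7$ or $E_8$, and $5$ if it has a factor $E_8$.)

Thus the extension property holds for the exceptional groups in all good characteristics. It also holds for two bad primes, namely for $\Sp_{2n}$ when $p=2$ and for $G_2$ when $p=3$.

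The companion of Curtis's theorem, Steinberg's tensor product theorem, was carried over to arbitrary simple targets in good characteristic by Liebeck and Seitz \cite{ls03}. For Curtis's theorem we know only of special cases. Stewart and Thomas \cite{st} show that when $p$ exceeds the Coxeter number, semisimple subalgebras are $G$-completely reducible and $\mf{sl}_2$-triples are classified as in characteristic $0$. The closest result is part of the classification of maximal subalgebras by Premet and Stewart \cite{ps}. They prove, by a case analysis, that in an exceptional Lie algebra in good characteristic a semisimple \emph{maximal} subalgebra whose minimal ideals are simple of classical type is the Lie algebra of a subgroup. Theorem \ref{t:main} needs no maximality, and applies to all reductive groups and all Frobenius kernels.

Less is known at torsion primes, where there are maximal subalgebras that do not come from subgroups \cite{premet,purslow}. Craven, Stewart and Thomas \cite{cst} integrated one maximal subalgebra $\mf f_4$ of $\mf e_8$ in characteristic $3$, using calculations specific to it. Our second theorem shows that at odd primes, and for simply connected $G$, extension from $X_1$ can fail for a simple group $X$ only if $X$ is small.

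\begin{thm}\label{t:bad}
Suppose that $p$ is odd and does not divide $|\pi_1(G')|$. Let $X$ be simple and simply connected, either of rank at least $5$ or of type $C_4$ or $F_4$. Then every $G$-completely reducible homomorphism $X_1\to G$ extends to $X$.
\end{thm}

Unlike Theorem \ref{t:main}, this relies on published tables of nilpotent orbits. We do not decide which of the remaining groups of rank $2$, $3$ or $4$ are genuine exceptions.

In Section \ref{s:ext} we prove that (i) implies (ii) in Theorem \ref{t:main}. Clearly (ii) implies (iii). In Section \ref{s:constr} we construct counterexamples to (iii) at every torsion prime. The new tool there is a Dynkin index for $\mf{sl}_2$-triples, with values in the Witt vectors of length $2$, which need not be an integer. Section \ref{s:cons} contains the proof of Theorem \ref{t:bad} and the applications to subalgebras.

Along the way we obtain the following result. For finite groups the finiteness statement holds in every characteristic, by a theorem of Martin \cite{martin}.

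\begin{thm}\label{t:finite}
Every finite group scheme over $k$ has only finitely many conjugacy classes of $G$-completely reducible homomorphisms to $G$ if and only if $p$ is not a torsion prime for $G$.
\end{thm}

\section{From the Frobenius kernel to the algebraic group}\label{s:ext}

Reductive groups, and their parabolic and Levi subgroups, are smooth and connected. Centralizers, normalizers and intersections are scheme-theoretic. We write $\mf g=\Lie(G)$, and identify homomorphisms $X_1\to G$ with homomorphisms of restricted Lie algebras $\Lie(X)\to\mf g$ \cite[II, \S7]{dg}. If $L$ is a Levi subgroup of $G$ then $\pi_1(L')$ embeds in $\pi_1(G')$, and every torsion prime for $L$ is one for $G$.

A cocharacter $\lambda$ of $G$ defines a parabolic subgroup $P_\lambda$ with Levi subgroup $L_\lambda$, and all parabolic subgroups arise in this way. For a $k$-algebra $A$ and $g\in G(A)$, the limit of $\lambda(s)g\lambda(s)^{-1}$ as $s\to0$ exists if and only if $g\in P_\lambda(A)$, and it is then the projection of $g$ to $L_\lambda(A)$ \cite[\S2.1]{cgp}. We need the following results of Kempf \cite{kempf} on a vector $m$ in a finite-dimensional $G$-module $M$.
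\begin{enumerate}[label=(K\arabic*)]
\item For some $\lambda$, the limit $\lim_{s\to0}\lambda(s)m$ exists and lies in the unique closed orbit in $\overline{G\cdot m}$.
\item If $m\neq0$ and $0\in\overline{G\cdot m}$, then $\lambda$ may be chosen so that $P_\lambda$ is a parabolic subgroup $P(m)$ canonically attached to $m$. It satisfies $P(gm)=gP(m)g^{-1}$ for $g\in G(k)$, and $P(\sigma m)=P(m)$ for every $G$-linear automorphism $\sigma$ of $M$.
\end{enumerate}

We begin with a criterion for extension that is valid for all $p$. It adapts the Clifford-theoretic proof of Curtis's theorem in \cite{cps}.

\begin{prop}\label{p:criterion}
Let $X$ be simply connected and semisimple, and let $\phi\colon X_r\to G$ be a homomorphism. Suppose that
\begin{enumerate}[label=(\alph*)]
\item the image of $\phi$ centralizes no non-zero $e\in\mf g$ with $e^{[p]}=0$, and
\item $\phi\circ\Int(x)$ is $G$-conjugate to $\phi$ for all $x\in X(k)$.
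\end{enumerate}
Then $\phi$ has a unique extension to $X$.
\end{prop}

\begin{proof}
Let $N$ be the normalizer in $X\times G$ of the graph of $\phi$. Its points are the pairs $(x,g)$ with $\phi\circ\Int(x)=\Int(g)\circ\phi$. The projection $N\to X$ has kernel $C_G(\phi)$, and is onto by (b). As $X$ is smooth and connected, $N^\circ\to X$ is a quotient map.

Put $D=C_G(\phi)^\circ$. By (a), $D$ has no subgroup $\boldsymbol\alpha_p$, so it is diagonalizable \cite[IV, \S3, 3.7]{dg}. Being normal in the connected group $N^\circ$, it is central, by the rigidity of diagonalizable groups. The map $N^\circ/D\to X$ has \'etale kernel, so it is a central isogeny of smooth connected groups, and hence an isomorphism. Thus $N^\circ$ is a central extension of $X$ by $D$.

The smooth connected group $H=(N^\circ)_{\mathrm{red}}$ maps onto $X$ with central diagonalizable kernel. So $H$ is reductive and $H'\to X$ is a central isogeny, hence again an isomorphism. Its inverse is a section $x\mapsto(x,\psi(x))$ of $N^\circ\to X$, where $\psi\colon X\to G$ is a homomorphism.

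The graph of $\phi$ is connected and normalizes itself, so $u\mapsto(u,\phi(u))$ is a second section over $X_r$. The two differ by a homomorphism $X_r\to D$. The simple $X_r$-modules are restrictions of simple $X$-modules, so $X_r$ has no non-trivial characters, and this homomorphism is trivial. Therefore $\psi$ extends $\phi$. The graph of any other extension lies in $N^\circ$, so it differs from that of $\psi$ by a homomorphism $X\to D$, which is also trivial.
\end{proof}

We now verify (a) and (b) for irreducible homomorphisms. Condition (a) will come from the next lemma.

\begin{lem}\label{l:centralizer}
Let $e\in\mf g$ be non-zero and nilpotent. If $C_G(e)$ is smooth, or if $p$ is not a torsion prime for $G$, then $C_G(e)$ lies in a proper parabolic subgroup of $G$.
\end{lem}

\begin{proof}
We have $0\in\overline{G\cdot e}$. The parabolic subgroup $P(e)$ of (K2) is proper, because a central cocharacter fixes $e$, and it contains $C_G(e)(k)$. This deals with the smooth case.

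Suppose that $p$ is not a torsion prime. Let $\tilde G$ be the simply connected cover of $G'$ and let $Z$ be the maximal central torus of $G$. Then $e\in\Lie(G')=\Lie(\tilde G)$, and the preimage of $C_G(e)$ under the central isogeny $Z\times\tilde G\to G$ is $Z\times C_{\tilde G}(e)$. Passing to a factor of $\tilde G$ in which $e$ has non-zero component, we may assume that $G$ is simple and simply connected. If $p$ is very good for $G$ then $C_G(e)$ is smooth \cite[Theorem 1.2]{bmrt}. Otherwise $G$ is $\SL(V)$ or $\Sp(V)$, or $G=G_2$ and $p=3$. In the last case let $V$ be the $7$-dimensional orthogonal module of octonions of trace zero.

Take $j$ maximal with $W=e^jV\neq0$. Then $W$ is a proper subspace stabilized by $C_G(e)$. In the presence of a form it is totally isotropic, since $e^{2j}=0$. For $\SL(V)$ and $\Sp(V)$ the stabilizer of $W$ is a proper parabolic subgroup, as required.

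For $G_2$ we have $\dim W\leq2$, because the Jordan type $(2^3,1)$ does not occur in $\mf{so}_7$. If $W=\langle u,v\rangle$ and $uv\neq0$, we replace $W$ by the isotropic line $\langle uv\rangle$, which is the image of $\Lambda^2W$ under the cross product. So $C_G(e)$ stabilizes a line or plane $W$ on which the multiplication vanishes. The reduced stabilizer of such a subspace is a maximal parabolic subgroup $P$. The Lie algebra of the full stabilizer is spanned by $\Lie(P)$ and some root vectors $e_\alpha$ for a maximal torus of $P$. If $e_\alpha$ stabilizes $W$ then so does the root element $x_\alpha(t)$, which acts on $V$ as $1+te_\alpha+\frac12t^2e_\alpha^2$. Hence this Lie algebra is $\Lie(P)$, and the stabilizer is $P$.
\end{proof}

For Lie subalgebras the following consequence is in \cite{lmt}.

\begin{lem}\label{l:unipotent}
If $p$ is not a torsion prime for $G$, then every infinitesimal unipotent subgroup scheme $U$ of $G$ lies in the unipotent radical of a parabolic subgroup.
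\end{lem}

\begin{proof}
Let $P$ be minimal among parabolic subgroups containing $U$. The image $\bar U$ of $U$ in $P/R_u(P)$ lies in no proper parabolic subgroup. If $\bar U\neq1$, then the unipotent group $\bar U$ fixes a non-zero vector of $\Lie(\bar U)$. This vector is nilpotent, contrary to Lemma \ref{l:centralizer} for $P/R_u(P)$.
\end{proof}

Condition (b) will come from the first half of Theorem \ref{t:finite}. Its proof compares the null cones for $G$ and $\GL(V)$, as Vinberg \cite{vinberg} does in characteristic $0$. The grading needed for this is supplied by degenerating a coordinate ring to its associated graded ring. We use Martin's theorem that $G$ has only finitely many closed orbits on $\Hom(\Gamma,G)$ when $\Gamma$ is a finite group \cite[Theorem 1.2]{martin}. We also use the fact that two tuples in $\End(V)$ have the same $\GL(V)$-invariants if and only if they have the same composition factors, as modules for the free algebra \cite[\S12]{artin}.

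\begin{prop}\label{p:finite}
If $p$ is not a torsion prime for $G$ and $F$ is a finite group scheme, then there are only finitely many conjugacy classes of $G$-completely reducible homomorphisms $F\to G$.
\end{prop}

\begin{proof}
Write $F=F^\circ\rtimes\Gamma$ with $\Gamma=F(k)$, and let $\mf m$ be the maximal ideal of $A=k[F^\circ]$. Choose a basis $a_1,\dots,a_n$ of $\mf m$ and positive integers $d_j$ such that $\mf m^d$ is spanned by the $a_j$ with $d_j\geq d$. Then $a_ia_j=\sum_l c_{ij}^la_l$, where $c_{ij}^l=0$ unless $d_l\geq d_i+d_j$. For $t\in k$, let $A_t$ be the local algebra with basis $1,a_1,\dots,a_n$ and product
\[ a_i\cdot a_j=\sum_l t^{\,d_l-d_i-d_j}c_{ij}^la_l. \]
Thus $A_1=A$, and $a_j\mapsto s^{d_j}a_j$ is an isomorphism $A_t\to A_{st}$ for $s\in k^*$.

Fix an embedding $G\leq\GL(V)$, and put
\[ Y=\Big\{(t,\rho,x)\in k\times\Hom(\Gamma,G)\times\End(V)^n\ :\ 1+\sum_jx_j\otimes a_j\in G(A_t)\Big\}. \]
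This is a closed $G$-stable subvariety of the $G$-module $k\times\End(V)^\Gamma\times\End(V)^n$. It is also stable under $(t,\rho,(x_j))\mapsto(st,\rho,(s^{d_j}x_j))$. So the finitely generated algebra $I=k[Y]^G$ is graded in non-negative degrees. Let $R$ be the graded subalgebra generated by $t$ and the restrictions of the $\GL(V)$-invariant polynomials in $(\rho,x)$, and let $R_+$ be its part of positive degree. We claim that $I$ is a finite $R$-module.

Suppose that $R_+$ vanishes at $y=(t,\rho,x)\in Y$. Then $t=0$, and $(\rho,x)$ has the same composition factors as $(\rho,0)$. So $V$ has a flag, stable under $\rho(\Gamma)$ and the $x_j$, on whose quotients all the $x_j$ act as zero. The elements
\[ 1+\sum_j\rho(\gamma)x_j\rho(\gamma)^{-1}\otimes a_j\in G(A_0)\qquad(\gamma\in\Gamma) \]
therefore lie in $U(A_0)$, where $U$ is the intersection of a sufficiently large Frobenius kernel of $G$ with the unipotent radical of the stabilizer of the flag in $\GL(V)$. By Lemma \ref{l:unipotent}, the tuple $m=(\rho(\gamma)x_j\rho(\gamma)^{-1})_{\gamma,j}$ has $0$ in the closure of its $G$-orbit. Conjugation by $\rho(\gamma)$ only permutes the entries of $m$. So if $m\neq0$, then (K2) shows that $\rho(\Gamma)$ normalizes, and hence lies in, $P(m)=P_\lambda$. Taking the limit along $\lambda$, we see that $\overline{G\cdot y}$ contains a point $(0,\rho',0)$. This also holds if $m=0$.

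By Martin's theorem, such points $y$ have only finitely many images in $\Spec I$. As $Y\to\Spec I$ is onto, $I/R_+I$ is finite-dimensional. The claim follows by the graded form of Nakayama's lemma.

A homomorphism $\phi\colon F\to G$ is determined by the point $y_\phi=(1,\phi|_\Gamma,x)$ of $Y$, where $\phi|_{F^\circ}=1+\sum x_j\otimes a_j$. The operators $\phi(\gamma)$ and $x_j$ are the images of fixed generators of the finite-dimensional algebra $k[F]^*$. So there are only finitely many possibilities for their composition factors on $V$. The points $y_\phi$ therefore have finitely many images in $\Spec R$, and by the claim finitely many in $\Spec I$.

Each fibre of $Y\to\Spec I$ contains just one closed orbit, so it remains to show that $G\cdot y_\phi$ is closed when $\phi$ is $G$-completely reducible. If $y_\phi$ has a limit along $\lambda$, then $\phi$ factors through $P_\lambda$, and hence through $uL_\lambda u^{-1}$ for some $u\in R_u(P_\lambda)(k)$. The limit is then $u^{-1}\cdot y_\phi$. So the orbit is closed, by (K1).
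\end{proof}

We can now prove that (i) implies (ii). Let $\phi\colon X_r\to G$ be $G$-completely reducible, and let $P$ be minimal among the parabolic subgroups through which it factors. Then $\phi$ factors through a Levi subgroup $L$ of $P$, and it is $L$-irreducible by the minimality of $P$. So we may assume that $\phi$ is $G$-irreducible.

Condition (a) of Proposition \ref{p:criterion} then holds by Lemma \ref{l:centralizer}. By Proposition \ref{p:finite}, the set of classes of $G$-irreducible homomorphisms $X_r\to G$ is finite. The group $X(k)$ permutes this set. It is generated by maximal tori, which are divisible groups, so it acts trivially. This is condition (b). Hence $\phi$ has a unique extension to $X$.

\section{An explicit construction of homomorphisms that do not extend}\label{s:constr}

Let $\pi\colon\tilde G\to G'$ be the simply connected cover, with Lie algebra $\tilde{\mf g}$, maximal torus $T$ and root system $\Phi$. We regard $\tilde G$ as a Chevalley group over $\mathbb Z$, with Chevalley basis satisfying $[e_\alpha,e_{-\alpha}]=h_\alpha$, and identify the coroot $\alpha^\vee$ with $h_\alpha\in\tilde{\mf g}_{\mathbb Z}$. The kernel of $d\pi$ is central and lies in $\Lie(T)$.

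Normalizing the Killing form on each simple factor gives an invariant quadratic form $Q\colon\tilde{\mf g}_{\mathbb Z}\to\mathbb Z$ with $Q(h_\alpha)=1$ for long roots $\alpha$. Its bilinear form $(a,b)=Q(a+b)-Q(a)-Q(b)$ satisfies $(e_\alpha,e_{-\alpha})=1$ for such roots.

By a \emph{triple} we mean elements $e,h,f$ of $\tilde{\mf g}$ with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$, or equivalently a Lie algebra homomorphism $\mf{sl}_2\to\tilde{\mf g}$. Let $W=W_2(k)$ be the ring of Witt vectors of length $2$. Choose lifts $\hat e,\hat h,\hat f$ of a triple to $\tilde{\mf g}_W$, and define its \emph{index} to be
\begin{equation}\label{e:index}
\ind(e,h,f)=Q(\hat h)+\big(2\hat e-[\hat h,\hat e],\hat f\,\big)\in W.
\end{equation}
The right-hand side is modelled on the Chern--Simons functional, whose critical points are flat connections.

\begin{lem}\label{l:index}
The index does not depend on the lifts. It is unchanged by conjugation, and by taking a limit along a cocharacter. If the triple is the differential of a homomorphism $\SL_2\to\tilde G$, then its index lies in the subring $\mathbb Z/p^2\mathbb Z$ of $W$.
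\end{lem}

\begin{proof}
Adding $pa$ to $\hat e$, $\hat h$ or $\hat f$ changes \eqref{e:index} by $p$ times
\[ (a,2\hat f+[\hat h,\hat f]),\qquad (a,\hat h-[\hat e,\hat f])\qquad\text{or}\qquad(2\hat e-[\hat h,\hat e],a) \]
respectively. Each of these is divisible by $p$, so the index is well defined. It is invariant under conjugation because $\tilde G(W)\to\tilde G(k)$ is onto.

Suppose that the triple has a limit along $\lambda$. We may assume that $\lambda$ is a cocharacter of $T$, and choose the lifts in the sum of the weight spaces of non-negative weight. The form and the bracket are $\lambda$-invariant, so only the components of weight $0$ contribute to \eqref{e:index}. These components lift the limit.

Finally, if the triple comes from $\SL_2$, we may assume that the diagonal torus maps to $T$ by a cocharacter $\mu$. Take $\hat h=\mu$ and take $\hat e$ of $\mu$-weight $2$. The index is then the integer $Q(\mu)$.
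\end{proof}

In characteristic $0$, the number $Q(\mu)$ is the usual Dynkin index.

\begin{prop}\label{p:examples}
If $p$ is a torsion prime for $G$, then there are infinitely many conjugacy classes of $G$-completely reducible homomorphisms $(\SL_2)_1\to G$ that do not extend to $\SL_2$.
\end{prop}

\begin{proof}
As in the examples of nil subalgebras in \cite{lmt}, we work in a closed subsystem of $\Phi$ all of whose components have type $A_{p-1}$. Let $S$ be a base of such a subsystem, and let $\delta$ be the sum of its positive coroots, so that $\langle\alpha,\delta\rangle=2$ for $\alpha\in S$. Given $r_\alpha\in k$, put
\begin{equation}\label{e:triple}
e=\sum_{\alpha\in S}r_\alpha e_\alpha,\qquad h=\sum_{\alpha\in S}r_\alpha h_\alpha,\qquad f=\sum_{\alpha\in S}e_{-\alpha}.
\end{equation}
Then $[e,f]=h$, so this is a triple provided that $\alpha(h)=2$ for all $\alpha\in S$. The elements $e$ and $f$ are images of nilpotent matrices under the differential of a homomorphism from a product of groups $\SL_p$, so $e^{[p]}=f^{[p]}=0$. Hence the composite $\mf{sl}_2\to\tilde{\mf g}\to\mf g$ is restricted provided that $d\pi(h)^{[p]}=d\pi(h)$. We produce a triple $\theta_c$ with these properties for each $c\in k$.

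\emph{Case 1: $p$ divides $|\pi_1(G')|$.} The kernel of $d\pi$ contains a non-zero element $z=\sum m_\alpha h_\alpha$, where $\alpha$ runs over the simple roots and $m_\alpha\in\mathbb F_p$. Let $S=\{\alpha:m_\alpha\neq0\}$. Solving the equations $\beta(z)=0$, for $\beta$ simple, shows that the components of $S$ have type $A_{p-1}$. Indeed, on a factor $A_{n-1}$ we have $m_{\alpha_j}=jm_{\alpha_1}$ and $nm_{\alpha_1}=0$. On a factor $E_6$ with $p=3$ the only non-empty support is $\{\alpha_1,\alpha_3,\alpha_5,\alpha_6\}$, in Bourbaki's numbering. In all other cases with non-empty support, $p=2$ and the support has no two adjacent nodes.

Choose the $r_\alpha$ so that $h=\delta+cz$. This gives a triple $\theta_c$ with $d\pi(h)=d\pi(\delta)$ and
\begin{equation}\label{e:case1}
h^{[p]}-h=(c^p-c)z.
\end{equation}

\emph{Case 2: $p$ does not divide $|\pi_1(G')|$.} Now $d\pi$ is injective, and the Dynkin diagram of $\Phi$ has a subdiagram $\Psi$ as in Table \ref{tab:subsystems}. Let $\alpha_0$ be the lowest root of $\Psi$, which is long in $\Phi$. Let $S$ be obtained by deleting the node $\beta$ from the extended diagram of $\Psi$.

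\begin{table}[ht]
\begin{center}
\begin{tabular}{cccc}
\hline $p$ & $\Psi$ & $\beta$ & Type of $S$
\\ \hline $2$ & $G_2$ & $\alpha_2$ & $A_1+\tilde A_1$
\\ & $B_3$ & $\alpha_2$ & $2A_1+\tilde A_1$
\\ & $D_4$ & $\alpha_2$ & $4A_1$
\\ \hline $3$ & $F_4$ & $\alpha_2$ & $A_2+\tilde A_2$
\\ & $E_6$ & $\alpha_4$ & $3A_2$
\\ \hline $5$ & $E_8$ & $\alpha_5$ & $2A_4$
\\ \hline
\end{tabular}
\end{center}
\caption{The subsystems used in Case 2.}
\label{tab:subsystems}
\end{table}

In each row the coefficient of $\beta^\vee$ in $-\alpha_0^\vee$ is $p$. So there are integers $m_\alpha$ with
\[ \sum_{\alpha\in S}m_\alpha\alpha^\vee=-p\beta^\vee,\qquad m_{\alpha_0}=1. \]
Moreover $\alpha_0$ is an end node of its component of $S$. Number the nodes of this component $\gamma_1,\dots,\gamma_{p-1}=\alpha_0$ in order, and put
\[ \tau=\delta+\sum_{j=1}^{p-1}j\gamma_j^\vee=\sum_{\alpha\in S}n_\alpha\alpha^\vee. \]
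Then $\langle\alpha_0,\tau\rangle=2+p$, and $\langle\alpha,\tau\rangle=2$ for all other $\alpha\in S$. Take $r_\alpha=n_\alpha+cm_\alpha$ in \eqref{e:triple}. Then $h$ is the reduction of $\tau$ modulo $p$, whatever the value of $c$, and we obtain a triple $\theta_c$ with $h^{[p]}=h$. To find its index, lift $c$ to $\hat c\in W$, and use $\hat h=\tau$ and the evident lifts of $e$ and $f$. Only $\alpha_0$ contributes to the second term of \eqref{e:index}, so
\begin{equation}\label{e:case2}
\ind(\theta_c)=Q(\tau)-p(n_{\alpha_0}+\hat c).
\end{equation}
Multiplication by $p$ induces an injection $k\to W$. Hence the index determines $c$, and it lies in $\mathbb Z/p^2\mathbb Z$ only if $c\in\mathbb F_p$.

In both cases, use (K1) to replace $\theta_c$ by a limit along a cocharacter that has closed $\tilde G$-orbit. The composite $\phi_c=d\pi\circ\theta_c$ is still restricted. Equation \eqref{e:case1} persists because $\tilde G$ fixes $z$, and \eqref{e:case2} persists by Lemma \ref{l:index}. A subalgebra spanned by a tuple with closed orbit is completely reducible, by McNinch's theorem \cite[Theorem 1]{mcninch}. The parabolic and Levi subalgebras of $\tilde{\mf g}$ are the preimages of those of $\mf g$, so $\phi_c$ is $G$-completely reducible.

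Two triples with the same composite with $d\pi$ differ by central elements. So they have the same $h=[e,f]$, and in Case 2 they are equal. It follows that the conjugacy class of $\phi_c$ determines $c^p-c$ in Case 1, and determines $c$ in Case 2. If $\phi_c$ extends to $\SL_2$, then the extension lifts to a homomorphism $\psi\colon\SL_2\to\tilde G$, and we may compare $\theta_c$ with $d\psi$ in the same way. In Case 1 we find $h^{[p]}=h$, and in Case 2 we find $\ind(\theta_c)\in\mathbb Z/p^2\mathbb Z$. Either way $c\in\mathbb F_p$. So the $\phi_c$ with $c\notin\mathbb F_p$ are as required.
\end{proof}

Together with Section \ref{s:ext}, this proves Theorems \ref{t:main} and \ref{t:finite}.

\begin{rem}
Let $(G,p)$ be $(F_4,3)$ or $(E_8,5)$. Then $p$ is a torsion prime for no proper Levi subgroup, so by Theorem \ref{t:main} the $\phi_c$ with $c\notin\mathbb F_p$ are even $G$-irreducible.
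\end{rem}

\section{Consequences}\label{s:cons}

We first apply Proposition \ref{p:criterion} at odd torsion primes. Until the end of the proof of Theorem \ref{t:bad}, let $(\hat G,p)$ be $(F_4,3)$, $(E_8,3)$ or $(E_8,5)$, and let $\hat{\mf g}=\Lie(\hat G)$. For $e\in\hat{\mf g}$, write $\hat{\mf g}_e$ for its centralizer in $\hat{\mf g}$, and put $K=C_{\hat G}(e)^\circ_{\mathrm{red}}$ and $\bar K=K/R_u(K)$. Thus $C_{\hat G}(e)$ is smooth if and only if $\dim K=\dim\hat{\mf g}_e$.

We take two facts from the centralizers listed in \cite[Chapter 22]{ls12} and the adjoint Jordan blocks listed in \cite{stewart}; see also \cite{premet,purslow}. First, the orbits with $e^{[p]}=0$ and non-smooth centralizer are those in Table \ref{tab:orbits}. Second, every other orbit with $e^{[p]}=0$ has smaller dimension than each orbit listed for the same $(\hat G,p)$. Hence
\[ \mathcal N=\{e\in\hat{\mf g}: e^{[p]}=0\text{ and }C_{\hat G}(e)\text{ is smooth}\} \]
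is a closed $\hat G$-stable cone.

\begin{table}[ht]
\begin{center}
\begin{tabular}{cccccc}
\hline $\hat G$ & $p$ & Orbit & $\dim K$ & $\dim\hat{\mf g}_e$ & $\bar K$
\\ \hline $F_4$ & $3$ & $\tilde A_2+A_1$ & $16$ & $18$ & $A_1$
\\ $E_8$ & $3$ & $2A_2+A_1$ & $86$ & $88$ & $G_2A_1$
\\ $E_8$ & $3$ & $2A_2+2A_1$ & $80$ & $84$ & $B_2$
\\ $E_8$ & $5$ & $A_4+A_3$ & $48$ & $50$ & $A_1$
\\ \hline
\end{tabular}
\end{center}
\caption{The orbits with $e^{[p]}=0$ and non-smooth centralizer.}
\label{tab:orbits}
\end{table}

If $M$ is a Levi subgroup of $\hat G$ and $0\neq e\in\mathcal N\cap\Lie(M)$, then $C_M(e)$ is the centralizer of a torus in the smooth group $C_{\hat G}(e)$, so it is smooth. By Lemma \ref{l:centralizer},
\begin{equation}\label{e:levi}
C_M(e)\text{ lies in a proper parabolic subgroup of }M.
\end{equation}
We also use the fact that if $p$ is odd and $X$ is simple and simply connected, not of type $G_2$, then every proper ideal of $\Lie(X)$ is central \cite{hogeweij}.

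\begin{lem}\label{l:small}
If $e$ lies in an orbit in Table \ref{tab:orbits}, then $\hat{\mf g}_e$ has no restricted subalgebra isomorphic to $\mf{sl}_4$ or $\mf{sp}_6$.
\end{lem}

\begin{proof}
We first show that a proper subalgebra $\mf q$ of $\mf{sl}_3$, $\mf{sl}_4$, $\mf{sp}_4$ or $\mf{sp}_6$ has codimension at least $2$, $3$, $3$ or $5$ respectively. The subalgebras of a given dimension form a projective variety, so we may assume that $\mf q$ is stable under a Borel subgroup, with Lie algebra $\mf b$. If $\mf q+\mf b$ is the whole algebra then $\mf q$ is an ideal, hence central. Otherwise $\mf q+\mf b$ is a proper subalgebra spanned by $\mf b$ and root spaces. The structure constants $\pm1,\pm2$ are non-zero in $k$, so its set of roots is closed and it is parabolic. The bounds follow.

Now suppose that $\mf s\subseteq\hat{\mf g}_e$ is a restricted subalgebra isomorphic to $\mf{sl}_4$ or $\mf{sp}_6$. It is simple. Put $\mf q=\mf s\cap\Lie(K)$, which has codimension at most $\dim\hat{\mf g}_e-\dim K$ in $\mf s$. The kernel $\mf u$ of $\mf q\to\Lie(\bar K)$ consists of nilpotent elements. If $\mf q=\mf s$, then $\mf u=0$ and $\mf s$ embeds in the Lie algebra of a simple factor of $\bar K$. This is impossible, as these factors have dimension at most $14$.

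So $\mf q\neq\mf s$, and the bounds above force $\mf s=\mf{sl}_4$ and $\Lie(\bar K)=\mf{sp}_4$. As $\dim\mf q\geq11$, we have $\mf u\neq0$. By Engel's theorem, the common kernel of $\mf u$ on $k^4$ is a non-zero proper subspace, and it is $\mf q$-stable. So $\mf q$ lies in a maximal parabolic subalgebra $\mf p$, of dimension $11$ or $12$.

If $\dim\mf p=11$, then $\mf q=\mf p$ contains a $3$-dimensional torus. This embeds in $\mf{sp}_4$, which is impossible. If $\dim\mf p=12$, then $\mf q$ meets the subalgebra $\mf{sl}_3$ of $\mf p$ in codimension at most $1$, and so contains it. Since $\mf{sl}_3$ has no non-zero ideal of nilpotent matrices, it embeds in $\mf{sp}_4$ with codimension $2$. This is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bad}]
Let $\phi\colon X_1\to G$ be $G$-completely reducible. As in Section \ref{s:ext}, we may assume that it is $G$-irreducible. Since $X_1$ has no non-trivial characters, $\phi$ factors through $G'$. It lifts to the simply connected cover, which has the same Lie algebra. Treating the simple factors separately, we may assume that $G$ is simple and simply connected. By Theorem \ref{t:main} we may also assume that $p$ is a torsion prime. Then $G=L'$ for a Levi subgroup $L$ of one of the groups $\hat G$, and $\phi$ is non-trivial and $L$-irreducible. It is enough to verify conditions (a) and (b) of Proposition \ref{p:criterion} for $\phi\colon X_1\to L$.

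Put $\mf x=\Lie(X)$, and let $\mathcal O$ be the $X$-orbit of a highest root vector. The span of $\mathcal O$ is a non-central ideal, so it is $\mf x$. The roots orthogonal to the highest root form a system of type
\[ A_{n-2},\quad A_1B_{n-2},\quad C_{n-1},\quad A_1D_{n-2},\quad C_3,\quad A_5,\quad D_6,\quad E_7 \]
for $X$ of type $A_n,B_n,C_n,D_n,F_4,E_6,E_7,E_8$ respectively. By our hypothesis on $X$, this has a closed subsystem $A_3$ or $C_3$. So each $a\in\mathcal O$ commutes with a restricted subalgebra $\mf s$ isomorphic to $\mf{sl}_4$ or $\mf{sp}_6$. The kernel of $d\phi$ is central, so $d\phi$ is injective on $\mf s$.

Lemma \ref{l:small} now has two consequences. First, $d\phi(\mathcal O)\subseteq\mathcal N$. Second, any $e\in\Lie(L)$ with $e^{[p]}=0$ that is centralized by the image of $\phi$ lies in $\mathcal N$. Such an $e$ is zero, by \eqref{e:levi} and irreducibility. This is condition (a).

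For (b), let $Y$ be the set of pairs $(t,\theta)$, with $t\in k$ and $\theta\colon\mf x\to\Lie(L)$ linear, such that
\[ \theta(\mathcal O)\subseteq\mathcal N\qquad\text{and}\qquad[\theta(a),\theta(b)]=t\,\theta([a,b])\quad\text{for all }a,b\in\mf x. \]
This is a closed $L$-stable cone. Let $(0,\theta)\in Y$, and let $P_\lambda$ be minimal among the parabolic subgroups of $L$ whose Lie algebra contains $\theta(\mf x)$. Write $M$ for the centralizer of $\lambda$ in $L$, and $(0,\theta')\in Y$ for the limit of $(0,\theta)$ along $\lambda$. Then $\theta'(\mf x)$ is an abelian subalgebra of $\Lie(M)$, spanned by elements of $\mathcal N$, and lying in no proper parabolic subalgebra. By \eqref{e:levi}, $\theta'=0$.

Thus $t$ vanishes at only one point of $\Spec k[Y]^L$, and so the graded algebra $k[Y]^L$ is finite over $k[t]$. Hence $Y$ has only finitely many closed orbits with $t=1$. The homomorphisms $\phi\circ\Int(x)$, for $x\in X(k)$, give points of $Y$ with $t=1$. They are $L$-irreducible, so their orbits are closed by (K1). They therefore fall into finitely many conjugacy classes. As in Section \ref{s:ext}, $X(k)$ acts trivially on this finite set, which gives (b).
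\end{proof}

We finish with two statements about subalgebras that are not assumed to be restricted. A simple Lie algebra is of \emph{classical type} if it is the quotient of $\Lie(X)$ by its centre, for a simple and simply connected group $X$ of any type.

\begin{cor}\label{c:irreducible}
Let $G$ be simple, and suppose that $p>3$ is very good for $G$. Let $\mf h$ be a $G$-irreducible subalgebra of $\mf g$ that is a direct sum of simple Lie algebras of classical type. Then $\mf h=[\Lie(H),\Lie(H)]$ for a $G$-irreducible connected semisimple subgroup $H$. If $\mf h$ has no summand $\mf{psl}_{np}$ then $\mf h=\Lie(H)$.
\end{cor}

\begin{proof}
The centralizer of $\mf h$ in $\mf g$ is closed under Jordan decomposition. It has no non-zero nilpotent element, by Lemma \ref{l:centralizer}. It has no non-zero semisimple element, since in very good characteristic the centralizer of such an element is a proper Levi subalgebra. So it is zero.

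Write $\mf h$ as the image of a homomorphism $\theta\colon\Lie(X)\to\mf g$ with central kernel, where $X$ is simply connected and semisimple. The elements $\theta(a)^{[p]}-\theta(a^{[p]})$ centralize $\mf h$, so $\theta$ is restricted. By Theorem \ref{t:main}, $\theta=d\psi$ for some $\psi\colon X\to G$. As $d\psi$ is injective on root spaces, $\psi$ is a central isogeny onto its image $H$. Hence $\mf h=[\Lie(H),\Lie(H)]$, and $H$ is $G$-irreducible because $\mf h$ is. If $X$ has no factor $\SL_{np}$ then $d\psi$ is injective, and $\mf h=\Lie(H)$.
\end{proof}

For exceptional $G$ in good characteristic, the subgroups $H$ that can occur are among those classified by Thomas \cite{thomas}. In bad odd characteristic we have the following.

\begin{cor}\label{c:maximal}
Let $G$ be simply connected of exceptional type, and let $p$ be odd. Let $\mf m$ be a maximal subalgebra of $\mf g$ that is simple of classical type, either of rank at least $5$ or of type $C_4$ or $F_4$. Then $\mf m=\Lie(M)$ for a maximal connected subgroup $M$ of $G$.
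\end{cor}

\begin{proof}
By dimension $G\neq G_2$, so $\mf m$ is not an ideal of $\mf g$. It is therefore self-normalizing, and its centralizer is zero. As in the last proof, the map $\theta\colon\Lie(X)\to\mf g$ with image $\mf m$ is restricted. A proper parabolic subalgebra is not simple, so $\mf m$ is $G$-irreducible by maximality. By Theorem \ref{t:bad}, $\theta=d\psi$, where $\psi$ is a central isogeny onto a subgroup $M$. If $M=G$ then $\psi$ is an isomorphism, which is absurd. So $\mf m\subseteq\Lie(M)\neq\mf g$, and maximality gives $\mf m=\Lie(M)$. Any larger connected subgroup has Lie algebra $\mf g$, and so is $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{artin}
Michael Artin, \emph{On Azumaya algebras and finite dimensional representations of rings}, J.\ Algebra \textbf{11} (1969), 532--563.

\bibitem{bmrt}
Michael Bate, Benjamin Martin, Gerhard R\"ohrle, and Rudolf Tange, \emph{Complete reducibility and separability}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{362} (2010), 4283--4311.

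\bibitem{cps}
Edward Cline, Brian Parshall, and Leonard Scott, \emph{On the tensor product theorem for algebraic groups}, J.\ Algebra \textbf{63} (1980), 264--267.

\bibitem{cgp}
Brian Conrad, Ofer Gabber, and Gopal Prasad, \emph{Pseudo-reductive groups}, second ed., Cambridge University Press, 2015.

\bibitem{cst}
David Craven, David Stewart, and Adam Thomas, \emph{A new maximal subgroup of $E_8$ in characteristic $3$}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{150} (2022), 1435--1448.

\bibitem{curtis}
Charles Curtis, \emph{Representations of Lie algebras of classical type with applications to linear groups}, J.\ Math.\ Mech.\ \textbf{9} (1960), 307--326.

\bibitem{dg}
Michel Demazure and Pierre Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson, Paris, 1970.

\bibitem{hogeweij}
G.\ M.\ D.\ Hogeweij, \emph{Almost-classical Lie algebras I, II}, Indag.\ Math.\ \textbf{44} (1982), 441--460.

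\bibitem{jantzen}
Jens Carsten Jantzen, \emph{Representations of algebraic groups}, second ed., American Mathematical Society, 2003.

\bibitem{kempf}
George Kempf, \emph{Instability in invariant theory}, Ann.\ of Math.\ \textbf{108} (1978), 299--316.

\bibitem{lmt}
Paul Levy, George McNinch, and Donna Testerman, \emph{Nilpotent subalgebras of semisimple Lie algebras}, C.\ R.\ Math.\ Acad.\ Sci.\ Paris \textbf{347} (2009), 477--482.

\bibitem{ls03}
Martin Liebeck and Gary Seitz, \emph{Variations on a theme of Steinberg}, J.\ Algebra \textbf{260} (2003), 261--297.

\bibitem{ls12}
Martin Liebeck and Gary Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, American Mathematical Society, 2012.

\bibitem{martin}
Benjamin Martin, \emph{Reductive subgroups of reductive groups in nonzero characteristic}, J.\ Algebra \textbf{262} (2003), 265--286.

\bibitem{mcninch}
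George McNinch, \emph{Completely reducible Lie subalgebras}, Transform.\ Groups \textbf{12} (2007), 127--135.

\bibitem{premet}
Alexander Premet, \emph{A modular analogue of Morozov's theorem on maximal subalgebras of simple Lie algebras}, Adv.\ Math.\ \textbf{311} (2017), 833--884.

\bibitem{ps}
Alexander Premet and David Stewart, \emph{Classification of the maximal subalgebras of exceptional Lie algebras over fields of good characteristic}, J.\ Amer.\ Math.\ Soc.\ \textbf{32} (2019), 965--1008.

\bibitem{purslow}
Thomas Purslow, \emph{Maximal subalgebras of the exceptional Lie algebras in low characteristic}, Ph.D.\ thesis, University of Manchester, 2018. arXiv:1803.06357

\bibitem{serre}
Jean-Pierre Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, Exp.\ 932, Ast\'erisque \textbf{299} (2005), 195--217.

\bibitem{steinberg}
Robert Steinberg, \emph{Torsion in reductive groups}, Adv.\ Math.\ \textbf{15} (1975), 63--92.

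\bibitem{stewart}
David Stewart, \emph{On the minimal modules for exceptional Lie algebras: Jordan blocks and stabilizers}, LMS J.\ Comput.\ Math.\ \textbf{19} (2016), 235--258.

\bibitem{st}
David Stewart and Adam Thomas, \emph{The Jacobson--Morozov theorem and complete reducibility of Lie subalgebras}, Proc.\ London Math.\ Soc.\ \textbf{116} (2018), 68--100.

\bibitem{thomas}
Adam Thomas, \emph{The irreducible subgroups of exceptional algebraic groups}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{268} (2021), no.\ 1307.

\bibitem{vinberg}
Ernest Vinberg, \emph{On invariants of a set of matrices}, J.\ Lie Theory \textbf{6} (1996), 249--269.

\end{thebibliography}
\end{document}
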